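\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\boldsymbol\Upsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\newcommand{\dbar}{\overline\partial}
\newcommand{\dstar}{\overline\partial^{\,*}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{\bf Remark}

\begin{document}
\title[A short proof of the Ginibre spectral gap]{A short proof of the spectral gap for unlabelled Ginibre interacting Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

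\begin{abstract}
We give a short proof of Suzuki's theorem that the infinite-particle unlabelled Ginibre interacting Brownian motion has spectral gap two. We show that the corresponding Poincar\'e inequality already holds for $N$ particles, with no error term, for symmetric observables that only see the disc $|z|^2\le N+1$. This follows from an estimate in one complex variable, and the theorem is obtained by letting $N$ tend to infinity.
\end{abstract}

\maketitle

\section{Introduction}

Infinitely many planar Brownian particles that repel each other through the logarithmic potential at inverse temperature $\beta=2$ have the Ginibre point process as a reversible measure. The resulting diffusion of configurations, constructed by Osada \cite{Osa12,Osa13}, is the unlabelled Ginibre interacting Brownian motion. Suzuki \cite{Suz26} recently proved that its spectral gap is two, although the gap of each $N$-particle system is one.

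\smallskip
The purpose of this paper is to give a simpler proof of this theorem. The main difficulty in \cite{Suz26} is an error term in the $N$-particle inequality, namely the holomorphic projection of the observable, which has to be shown to vanish as $N\to\infty$.

Two features of the present argument deserve mention. First, it has no such error term: a local observable satisfies the sharp inequality exactly, as soon as $N$ is large enough. Second, all the analysis is done in one complex variable. The interaction enters only through the fact that an antisymmetric polynomial of degree less than $N$ in each of $N$ variables is a multiple of the Vandermonde determinant.

\subsection{Main result}
We keep the notation of \cite{Suz26}. Let $\U$ be the space of locally finite configurations $\gamma=\sum_i\delta_{x_i}$ in $\C$, and write $\langle f,\gamma\rangle=\sum_i f(x_i)$. The \emph{Ginibre point process} $\mu$ is the probability measure on $\U$ whose $k$-point correlation functions, with respect to Lebesgue measure, are $\det[K(x_i,x_j)]_{i,j=1}^k$, where
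\[
 K(z,w)=\frac1\pi\, e^{-|z|^2/2-|w|^2/2+z\overline w}.
\]
A \emph{cylinder function} is a function
\begin{equation}\label{eq:cyl}
 F(\gamma)=\Theta\bigl(\langle f_1,\gamma\rangle,\dots,\langle f_n,\gamma\rangle\bigr),
 \qquad \Theta\in C_b^\infty(\R^n),\quad f_j\in C_c^\infty(\C\to\R).
\end{equation}
Its gradient is $\nabla_xF(\gamma)=\sum_j(\partial_j\Theta)(\langle f_1,\gamma\rangle,\dots,\langle f_n,\gamma\rangle)\nabla f_j(x)$, and we put
\[
 \Gamma(F)(\gamma)=\frac12\sum_{x\in\gamma}|\nabla_xF(\gamma)|^2,
 \qquad
 \E(F)=\int_{\U}\Gamma(F)\diff\mu .
\]
The form $\E$ is closable in $L^2(\mu)$ by \cite{Osa13}. Its closure $(\E,\D)$ is the Dirichlet form of the diffusion above. We write $\Var$ for the variance under $\mu$.

\begin{theorem}[Infinite system; Suzuki \cite{Suz26}]\label{thm:inf}
\[
 \inf_{\substack{F\in\D\\ \Var(F)>0}}\frac{\E(F)}{\Var(F)}=2 .
\]
\end{theorem}

\subsection{Finite particle case}
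Let $m(\diff z)=e^{-|z|^2}\diff z$ and $\Delta_N=\prod_{i<j}(z_i-z_j)$. The $N$-particle Ginibre ensemble is the probability measure
\[
 \mu_N=Z_N^{-1}|\Delta_N|^2\,m^{\otimes N}\qquad\text{on }\C^N .
\]
Let $\mu^{[N]}$ be the law of $\sum_{i=1}^N\delta_{z_i}$ under $\mu_N$. By Ginibre's formula \cite{Gin65}, its correlation functions are $\det[K_N(x_i,x_j)]_{i,j=1}^k$, where
\[
 K_N(z,w)=\frac1\pi\, e^{-|z|^2/2-|w|^2/2}\sum_{\ell=0}^{N-1}\frac{(z\overline w)^\ell}{\ell!}.
\]
We write $\Var_N$ for the variance under $\mu_N$ and set
\[
 \E_N(F)=\frac12\int_{\C^N}\sum_{i=1}^N|\nabla_iF|^2\diff\mu_N,
 \qquad
 B_N=\{z\in\C:|z|^2\le N+1\}.
\]
Let $\D_N$ be the domain of the closure of $\E_N$ on the symmetric functions in $C_c^\infty(\C^N\to\R)$.

\begin{theorem}[$N$-particle system]\label{thm:fin}
Let $N\ge1$.
\begin{enumerate}
\item[(i)] Let $F:\C^N\to\R$ be smooth, symmetric and bounded, with bounded gradient. Suppose that $\nabla_iF(z)=0$ whenever $z_i\notin B_N$. Then
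\[
 \Var_N(F)\le\frac12\E_N(F).
\]
\item[(ii)] \textup{(Suzuki \cite{Suz26}, Chafa\"i \cite{Cha26})} The infimum of $\E_N(F)/\Var_N(F)$ over $F\in\D_N$ with $\Var_N(F)>0$ is equal to $1$.
\end{enumerate}
\end{theorem}

Only part (i) is needed for Theorem~\ref{thm:inf}. We include part (ii) because it takes few additional lines.

\subsection{Discussion}
Theorem~\ref{thm:inf} has no analogue for the infinite Dyson Brownian motion with $\beta=2$, which has no spectral gap \cite{Suz24}. Theorem~\ref{thm:fin} shows that the improvement of the constant from one to two is already visible for fixed $N$. The particles fill approximately the disc of radius $\sqrt N$, and a symmetric observable with Rayleigh quotient below two must be sensitive to the motion of particles outside $B_N$. The centre of mass is such an observable.

\smallskip
Poincar\'e inequalities for finite planar Coulomb gases go back to \cite{BCF18}. The sharp constant in Theorem~\ref{thm:fin}(ii) was found independently in \cite{Suz26} and \cite{Cha26}. Related finite-particle inequalities at other temperatures appear in \cite{Ros26,BL26}. The method of \cite{Suz26,Cha26} is to multiply the observable by $\Delta_N$, apply a $\dbar$-estimate on $\C^N$, and then study the holomorphic projection. For Theorem~\ref{thm:inf}, the last step is carried out in \cite[Lemma~3.1]{Suz26} by means of Slater determinant expansions, fermionic annihilation operators and a Hilbert--Schmidt bound. This step is absent from our proof.

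\smallskip
Several of our ingredients are borrowed. Multiplication by $\Delta_N$, approximation of $\mu$ by $\mu^{[N]}$, and the test functions for optimality are as in \cite{Suz26}; the limiting variance of these test functions is known from \cite{RV07}. Lemma~\ref{lem:one} is proved by H\"ormander's duality argument \cite{Hor65}, with the obstacle function of $|z|^2$ as the weight. This way of producing polynomial approximations is used by Ameur, Hedenmalm and Makarov \cite[Section~4]{AHM10}, and Lemma~\ref{lem:one} is a radial instance of their method. See also \cite{Ber08} for $\dbar$-estimates in the study of linear statistics. Our contribution is to apply this estimate to one particle at a time, which gives Theorem~\ref{thm:fin}(i) for arbitrary nonlinear observables. We have not found that statement in the literature.

\subsection{Proof outline}
Let $F$ be as in Theorem~\ref{thm:fin}(i) and put $u=F\Delta_N$. In each variable, $u$ grows at most like $|z_i|^{N-1}$ and is holomorphic outside $B_N$. Lemma~\ref{lem:one} shows that $u$ is then within distance $\|\dbar_iu\|$ of the functions that are \emph{polynomials of degree less than $N$} in $z_i$. Projecting in all $N$ variables gives an antisymmetric polynomial, which can only be $c\Delta_N$. Hence
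\[
 Z_N\Var_N(F)\le\|u-c\Delta_N\|^2\le\sum_{i=1}^N\|\dbar_iu\|^2=\frac{Z_N}2\,\E_N(F),
\]
with norms in $L^2(m^{\otimes N})$. A cylinder function satisfies the hypothesis for all large $N$, and dominated convergence gives $\Var(F)\le\frac12\E(F)$. Dilated linear statistics show that the constant is optimal.

\section{Proof of Theorem~\ref{thm:fin}}

\subsection{Weighted $L^2$-spaces and polynomial projections}
For $z=x+iy$, let $\partial=\frac12(\partial_x-i\partial_y)$ and $\dbar=\frac12(\partial_x+i\partial_y)$. Let $\mathcal P_N$ be the space of holomorphic polynomials on $\C$ of degree less than $N$, and let $\Pi$ be the orthogonal projection of $L^2(m)$ onto $\mathcal P_N$.

\begin{lemma}\label{lem:one}
Let $u\in C^\infty(\C\to\C)$ satisfy $|u(z)|\le C(1+|z|)^{N-1}$ for some $C$, and suppose that $\dbar u=0$ outside $B_N$. Then
\[
 \|u-\Pi u\|_{L^2(m)}\le\|\dbar u\|_{L^2(m)} .
\]
\end{lemma}

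\begin{proof}
\emph{Step 1. The weight.}
Define
\[
 \phi(z)=
 \begin{cases}
 |z|^2, & z\in B_N,\\[2pt]
 (N+1)\Bigl(1+\log\dfrac{|z|^2}{N+1}\Bigr), & z\notin B_N,
 \end{cases}
\]
and let $\langle\cdot,\cdot\rangle_\phi$ and $\|\cdot\|_\phi$ refer to $L^2(e^{-\phi}\diff z)$. Since $1+\log s\le s$, we have $\phi\le|z|^2$. The function $\phi$ is $C^1$, with $\partial\phi=\overline z$ on $B_N$ and $\partial\phi=(N+1)/z$ outside. Thus $\partial\phi$ is Lipschitz and $\dbar\partial\phi=\mathbf 1_{B_N}$ almost everywhere.

Outside $B_N$, the weight $e^{-\phi}$ is a constant multiple of $|z|^{-2N-2}$. Hence $\|u\|_\phi<\infty$, and $\|z^k\|_\phi<\infty$ exactly when $k<N$. For an entire function, Parseval's identity on circles gives $\|\sum_k a_kz^k\|_\phi^2=\sum_k|a_k|^2\|z^k\|_\phi^2$. So the entire functions in $L^2(e^{-\phi}\diff z)$ are precisely the elements of $\mathcal P_N$.

\step{Step 2. Integration by parts}
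For compactly supported Lipschitz $\alpha$, put $\dstar\alpha=-\partial\alpha+(\partial\phi)\alpha$. Then $\langle\dbar v,\alpha\rangle_\phi=\langle v,\dstar\alpha\rangle_\phi$ for every locally Lipschitz $v$. Let $\mathcal T$ be the space of compactly supported $C^1$ functions with Lipschitz gradient. For $\alpha\in\mathcal T$ we have $\dbar\,\dstar\alpha=\dstar\dbar\alpha+\mathbf 1_{B_N}\alpha$ almost everywhere. Pairing with $\alpha$ gives
\begin{equation}\label{eq:ibp}
 \|\dstar\alpha\|_\phi^2=\|\dbar\alpha\|_\phi^2+\|\mathbf 1_{B_N}\alpha\|_\phi^2\ \ge\ \|\mathbf 1_{B_N}\alpha\|_\phi^2 .
\end{equation}

\step{Step 3. Duality}
Suppose that $v\in L^2(e^{-\phi}\diff z)$ is orthogonal to $\dstar\mathcal T$. Taking $\alpha=e^\phi\,\overline\psi\in\mathcal T$ with $\psi\in C_c^\infty(\C)$ gives $\int v\,\dbar\psi\diff z=0$. By Weyl's lemma $v$ is entire, so $v\in\mathcal P_N$. It follows that the orthogonal complement of $\mathcal P_N$ lies in the closure of $\dstar\mathcal T$.

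Let $p$ be the orthogonal projection of $u$ onto $\mathcal P_N$ in $L^2(e^{-\phi}\diff z)$. Since $\dbar u$ vanishes outside $B_N$, \eqref{eq:ibp} gives, for all $\alpha\in\mathcal T$,
\[
 |\langle u-p,\dstar\alpha\rangle_\phi|
 =|\langle\dbar u,\mathbf 1_{B_N}\alpha\rangle_\phi|
 \le\|\dbar u\|_\phi\,\|\dstar\alpha\|_\phi .
\]
Letting $\dstar\alpha$ tend to $u-p$, we obtain $\|u-p\|_\phi\le\|\dbar u\|_\phi$. Finally, $e^{-|z|^2}\le e^{-\phi}$ with equality on $B_N$, so
\[
 \|u-\Pi u\|_{L^2(m)}\le\|u-p\|_{L^2(m)}\le\|u-p\|_\phi\le\|\dbar u\|_\phi=\|\dbar u\|_{L^2(m)} .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fin}(i)}
Let $\|\cdot\|$ be the norm of $L^2(m^{\otimes N})$, and let $\Pi_i$ denote $\Pi$ acting in the variable $z_i$. Put $u=F\Delta_N$. Then $u$ is antisymmetric and $\dbar_iu=(\dbar_iF)\Delta_N$. Since $F$ is bounded and $\Delta_N$ has degree $N-1$ in $z_i$, Lemma~\ref{lem:one} applies to $z_i\mapsto u(z)$ when the other variables are fixed. Integrating over those variables gives $\|u-\Pi_iu\|\le\|\dbar_iu\|$.

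The $\Pi_i$ are commuting orthogonal projections, so we have the Efron--Stein type inequality
\[
 I-\Pi_1\cdots\Pi_N=\sum_{i=1}^N\Pi_1\cdots\Pi_{i-1}(I-\Pi_i)\le\sum_{i=1}^N(I-\Pi_i).
\]
As $F$ is real, $|\dbar_iF|^2=\frac14|\nabla_iF|^2$. Therefore $g=\Pi_1\cdots\Pi_Nu$ satisfies
\begin{equation}\label{eq:tensor}
 \|u-g\|^2\le\sum_{i=1}^N\|u-\Pi_iu\|^2\le\sum_{i=1}^N\|\dbar_iu\|^2=\frac{Z_N}2\,\E_N(F).
\end{equation}
The product $\Pi_1\cdots\Pi_N$ commutes with permutations of the variables. Thus $g$ is an antisymmetric polynomial of degree less than $N$ in each variable. By antisymmetry, every monomial in $g$ has $N$ distinct exponents, and these must be $0,1,\dots,N-1$ in some order. Hence $g=c\Delta_N$ for some $c\in\C$, and
\[
 \Var_N(F)\le\int|F-c|^2\diff\mu_N=\frac1{Z_N}\|u-g\|^2\le\frac12\E_N(F).
\]
This proves (i). \qed

\subsection{Proof of Theorem~\ref{thm:fin}(ii)}
This subsection is a variant of the rotation argument of \cite{Suz26,Cha26} and is not used later. Steps 2 and 3 of Lemma~\ref{lem:one} apply to any $u\in C_c^\infty(\C)$ if we replace $\phi$ by $|z|^2$, $B_N$ by $\C$, and $\mathcal P_N$ by the space of all entire functions in $L^2(m)$. So for symmetric $F\in C_c^\infty(\C^N\to\R)$, \eqref{eq:tensor} holds with $g$ an antisymmetric entire function in $L^2(m^{\otimes N})$. Its monomials again have distinct exponents. They therefore have total degree at least $d=N(N-1)/2$, and the part of degree $d$ is $c\Delta_N$ for some $c\in\C$.

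By rotation invariance, $F$ has an orthogonal expansion $F=\sum_{k\in\mathbb Z}F_k$ in $L^2(\mu_N)$ with $F_k(e^{i\theta}z)=e^{ik\theta}F_k(z)$. Since $F$ is real, $F_{-k}=\overline{F_k}$. The function $F_k\Delta_N$ has frequency $d+k$. Keeping only the frequencies at most $d$ in $u-g$, we find
\[
 \frac12\E_N(F)\ge\frac{\|u-g\|^2}{Z_N}
 \ge\|F_0-c\|_{L^2(\mu_N)}^2+\sum_{k<0}\|F_k\|_{L^2(\mu_N)}^2
 \ge\frac12\|F-c\|_{L^2(\mu_N)}^2\ge\frac12\Var_N(F).
\]
By density, $\Var_N\le\E_N$ on $\D_N$.

\step{Optimality}
Let $G=\operatorname{Re}\sum_iz_i$. Multiplying by radial cut-off functions shows that $G\in\D_N$, with $\E_N(G)=N/2$. Since $\Delta_N$ is unchanged when all $z_i$ are shifted by $t\in\R$, completing the square gives $\int e^{2tG}\diff\mu_N=e^{Nt^2}$. Hence $\Var_N(G)=N/2=\E_N(G)$. \qed

\section{Proof of Theorem~\ref{thm:inf}}

\subsection{Local convergence}
The following fact is standard; we include its proof.

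\begin{lemma}\label{lem:lim}
Let $B\subset\C$ be compact. Let $G:\U\to\R$ be measurable, with $G(\gamma)=G(\gamma|_B)$ and $|G(\gamma)|\le C(1+\gamma(B))$ for all $\gamma$. Then $\int G\diff\mu^{[N]}\to\int G\diff\mu$ as $N\to\infty$.
\end{lemma}

\begin{proof}
For $k\ge0$ and $x_1,\dots,x_k\in B$, put
\[
 g_k(x_1,\dots,x_k)=\sum_{I\subset\{1,\dots,k\}}(-1)^{k-|I|}\,G\Bigl(\sum_{i\in I}\delta_{x_i}\Bigr),
 \qquad\text{so that}\quad |g_k|\le C(1+k)2^k .
\]
If $\gamma|_B=\sum_{i=1}^n\delta_{x_i}$, inclusion--exclusion gives $G(\gamma)=\sum_{J\subset\{1,\dots,n\}}g_{|J|}((x_j)_{j\in J})$. By the definition of correlation functions,
\[
 \int G\diff\mu^{[N]}=\sum_{k\ge0}\frac1{k!}\int_{B^k}g_k(x)\det[K_N(x_i,x_j)]_{i,j=1}^k\diff x,
\]
and the same formula holds for $\mu$ and $K$. To justify the termwise integration, note that the matrices are positive semidefinite with diagonal entries at most $1/\pi$. By Hadamard's inequality their determinants lie in $[0,\pi^{-k}]$, and $\sum_k(1+k)(2|B|/\pi)^k/k!<\infty$. This bound is independent of $N$, and $K_N\to K$ pointwise, so dominated convergence finishes the proof.
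\end{proof}

\subsection{Proof of Theorem~\ref{thm:inf}}
\emph{Step 1. Lower bound.}
Let $F$ be a cylinder function as in \eqref{eq:cyl}, and let $B$ be a compact set containing the supports of all $f_j$. For $N$ so large that $B\subset B_N$, the function $(z_1,\dots,z_N)\mapsto F(\sum_i\delta_{z_i})$ satisfies the hypotheses of Theorem~\ref{thm:fin}(i). Hence
\[
 \int F^2\diff\mu^{[N]}-\Bigl(\int F\diff\mu^{[N]}\Bigr)^2\le\frac12\int\Gamma(F)\diff\mu^{[N]} .
\]
Lemma~\ref{lem:lim} applies to $F$, $F^2$ and $\Gamma(F)$, and gives $\Var(F)\le\frac12\E(F)$. Both sides are continuous for the norm $(\|\cdot\|_{L^2(\mu)}^2+\E)^{1/2}$, so the inequality holds on all of $\D$.

\step{Step 2. Optimality}
For $f\in C_c^\infty(\C\to\R)$, let $L_f(\gamma)=\langle f,\gamma\rangle$. The first two correlation functions of $\mu$ are $\pi^{-1}$ and $\pi^{-2}(1-e^{-|z-w|^2})$. Thus $L_f\in L^2(\mu)$ and
\[
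 \Var(L_f)=\frac1{2\pi^2}\iint|f(z)-f(w)|^2e^{-|z-w|^2}\diff z\diff w .
\]
The cylinder functions $n\sin(L_f/n)$ have gradients $\cos(L_f/n)\nabla f(x)$. By dominated convergence they tend to $L_f$ in $L^2(\mu)$ and form an $\E$-Cauchy sequence. Hence $L_f\in\D$ and $\E(L_f)=\frac1{2\pi}\int|\nabla f|^2\diff z$.

Now fix $f\not\equiv0$ and put $f_R(z)=f(z/R)$, so that $\E(L_{f_R})=\E(L_f)>0$. Substituting $z=Rx$ and $w=z+y$, and using Fatou's lemma, we get
\begin{align*}
 \liminf_{R\to\infty}\Var(L_{f_R})
 &=\liminf_{R\to\infty}\frac1{2\pi^2}\iint R^2\Bigl|f\Bigl(x+\frac yR\Bigr)-f(x)\Bigr|^2e^{-|y|^2}\diff x\diff y\\
 &\ge\frac1{2\pi^2}\iint|\nabla f(x)\cdot y|^2e^{-|y|^2}\diff x\diff y
 =\frac1{4\pi}\int|\nabla f|^2\diff x=\frac12\E(L_f).
\end{align*}
So the infimum in Theorem~\ref{thm:inf} is at most $2$, and by Step 1 it equals $2$. \qed

\step{Disclosure}
This paper was written by an AI system.

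\end{document}
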